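\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\U}{\mathcal U}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\supp}{\operatorname{supp}}

\title[Polytope realization along admissible mutations]{Polytope realization of cluster structures without total sign-skew-symmetry}
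\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the hypothesis of total sign-skew-symmetry from Pan's theorems on the duality and the polytope realization of $G$-matrices and $C$-matrices. It suffices that each mutation is performed at an index whose row and column have opposite signs. The proof uses only the Laurent phenomenon, and it includes a short elementary proof of sign-coherence. Any finite family of $G$-matrices and $C$-matrices is realized in a single polytope. On the other hand, the polytopes of $B$ and $-B^\top$ need not be combinatorially equivalent, contrary to one part of Pan's theorem.

We also consider Pan's question about wall-chamber structures. The direct analogue of the cluster scattering diagram fails for a totally sign-skew-symmetric matrix of rank three. A diagram with walls placed according to $-B^\top$ exists whenever $B$ has an admissible reddening sequence.
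\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fomin and Zelevinsky \cite{FZ1} built cluster algebras from sign-skew-symmetric matrices. A mutation may destroy this property. One therefore assumes that the matrix is \emph{totally sign-skew-symmetric} (TSSS), meaning that it stays sign-skew-symmetric under all mutation sequences. Skew-symmetrizable matrices are TSSS, and so are acyclic sign-skew-symmetric matrices by a theorem of Huang and Li \cite{HL}. In general the assumption involves infinitely many matrices and is hard to check.

The sign-coherence of $c$-vectors, conjectured in \cite{FZ4}, was proved with quivers with potentials in the skew-symmetric case \cite{DWZ} and with scattering diagrams in the skew-symmetrizable case \cite{GHKK}. The reliance of these proofs on heavy machinery was recently pointed out again in \cite{BN}. Nakanishi and Zelevinsky \cite{NZ} deduced the dualities between $G$-matrices and $C$-matrices from sign-coherence.

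Without a skew-symmetrizer, the acyclic case was treated by unfolding in \cite{HL,L}. Liu \cite{L} reduced the dualities for TSSS matrices to a comparison of signs between $B$ and $-B^\top$, which he conjectured. Li and Pan \cite{LP} approached sign-coherence for TSSS matrices through their polytope functions. Building on this, Pan stated Liu's conjecture \cite[Proposition 6.3]{P}, the dualities \cite[Theorem 6.4]{P} and a realization of $G$-matrices and $C$-matrices in Newton polytopes \cite[Theorem 7.3]{P} for all TSSS matrices. More recently, Cao \cite{C2} proved the linear independence of cluster monomials in the same generality.

In this paper totality is replaced by a condition on the mutations actually performed. Let $B$ be an integer matrix with zero diagonal. Call the mutation at $k$ \emph{admissible} if
\[\sign(b_{ik})=-\sign(b_{ki})\qquad\text{for all }i.\]
Nothing is asked of the other entries. Let $\T$ be the tree of seeds reached by admissible mutations. It is the whole $n$-regular tree exactly when $B$ is TSSS, and it can have exponential growth when $B$ is not (Example \ref{ex:rank3}).

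Our method is to set coefficients equal to zero and then apply the Laurent phenomenon. Reading information from divisibility by an exchange binomial is also basic to \cite{LP}. Reversing the path inside an induction, with the $c$-vectors $\pm e_k$ singled out, comes from \cite{NZ}, where sign-coherence is assumed. The new point is that the two ideas together close the induction. No result of \cite{LP} or \cite{P} is used in our proofs.

Section 2 fixes the notation. There $G^{A;s}_t$ and $C^{A;s}_t$ denote the matrices at $t$ in the pattern of $A\in\{\pm B,\pm B^\top\}$ with initial vertex $s$. In Section 3 we restrict $F$-polynomials to the coordinate axes and prove sign-coherence.

\begin{Theorem}\label{A}
For all $s,t\in\T$, the columns of $C^{B;s}_t$ and the rows of $G^{B;s}_t$ are sign-coherent, and the $F$-polynomials have constant term $1$.
\end{Theorem}

In Section 4 we prove the dualities and compare $B$ with $-B^\top$.

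\begin{Theorem}\label{B}
Let $s,t\in\T$.

(i) $(G^{B;s}_t)^\top=C^{B^\top;t}_s$.

(ii) $(G^{B;s}_t)^\top C^{-B^\top;s}_t=G^{B;s}_tG^{-B;t}_s=C^{B;s}_tC^{-B;t}_s=I_n$.

(iii) Corresponding entries of $C^{B;s}_t$ and $C^{-B^\top;s}_t$ have the same sign in $\{-1,0,1\}$. The same holds for $G^{B;s}_t$ and $G^{-B^\top;s}_t$.
\end{Theorem}

The hypothesis cannot be weakened: a single non-admissible mutation violates (iii) for $B$ or for $-B$ (Remark \ref{sharp}).

Section 5 contains the polytope realization. Fix an initial vertex. Let $N_t$ be the Minkowski sum of the Newton polytopes of the $F$-polynomials of the $n$ cluster variables at $t$ and of their $n$ exchange partners.

\begin{Theorem}\label{C}
Let $S\subset\T$ be finite and $N_S=\sum_{t\in S}N_t$. For each $t\in S$ and $\epsilon=\pm1$, the polytope $N_S$ has a simple vertex at which the primitive edge directions are the columns of $-\epsilon C^{\epsilon B}_t$ and the primitive outer facet normals are the columns of $\epsilon G^{-\epsilon B^\top}_t$.
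\end{Theorem}

For TSSS matrices and $|S|=1$, this is the realization in \cite[Theorem 7.3 (i), (ii)]{P}. Part (iv) of that theorem asserts that the polytopes $N_t$ of $B$ and $-B^\top$ have isomorphic face complexes. This is false: in Proposition \ref{counter} they have $37$ and $36$ vertices. What is true is that the two $g$-fans are isomorphic (Proposition \ref{fans}). In \cite{P}, parts (ii) and (iii) of Theorem \ref{B} are obtained in a simultaneous induction with that assertion, so a new proof is needed even for TSSS matrices.

Pan asks in the introduction of \cite{P} whether TSSS cluster algebras have a wall-chamber structure like that of \cite{GHKK}. Section 6 considers two readings of the question, which agree up to rescaling for skew-symmetrizable matrices.

\begin{Theorem}\label{D}
(i) There is a $3\times3$ TSSS matrix for which every consistent scattering diagram with the incoming walls of \cite{GHKK} has a nontrivial wall through the interior of the positive orthant.

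(ii) Suppose that $B$ has an admissible reddening sequence. Then there is a consistent graded scattering diagram that has the $g$-cones of $-B^\top$ as chambers, and whose wall-crossings along the edges of $\T$ are the mutations of $B$.
\end{Theorem}

We do not prove (ii) for all $B$. We reduce it to the existence of $n$ power series, which is asserted for TSSS matrices in \cite{LP} (see Remark \ref{conditional}).

\section{Preliminaries}

\subsection{Notations and notions}
Put $[1,n]=\{1,\dots,n\}$ and $[a]_+=\max(a,0)$, applied entrywise to vectors. Vectors are columns, $e_1,\dots,e_n$ is the standard basis, and inequalities are entrywise. A vector $c$ is \textbf{sign-coherent of sign} $\epsilon=\pm1$ if $c\ne0$ and $\epsilon c\ge0$. We write $\cone(G)$ for the cone spanned by the columns of $G$, and $X^m=\prod x_i^{m_i}$.

\subsection{Admissible mutations}
The mutation $\mu_k$ of a possibly rectangular matrix is given by
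\[b'_{ij}=\begin{cases}-b_{ij},&k\in\{i,j\},\\ b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+,&\text{otherwise.}\end{cases}\]
Throughout, $B$ is an $n\times n$ integer matrix with zero diagonal. If $k$ is admissible for $B$, then $\mu_k(B)$ has zero diagonal and $k$ is admissible for it.

\begin{Definition}
Place $B$ at a vertex $t_0$ of the $n$-regular tree with edges labeled by $[1,n]$. The \textbf{admissible tree} $\T$ consists of the vertices and edges reached from $t_0$ by admissible mutations. The matrix at $t\in\T$ is $B_t=(b^t_{ij})$, with columns $b_{j;t}$.
\end{Definition}

Mutation commutes with negation and transposition. Hence $\pm B$ and $\pm B^\top$ have the same admissible tree, and any vertex of it may serve as the initial one.

\begin{Example}\label{ex:rank3}
Consider sign-skew-symmetric $3\times3$ matrices in which $b_{12},b_{23},b_{31}$ have the same sign and $a_{ij}:=|b_{ij}|\ge2$ for $i\ne j$. Call $k$ \emph{ascending} if $a_{ik}a_{kj}\ge2a_{ij}$ for both orderings $i,j$ of the other indices. In that case $\mu_k$ reverses all signs and gives $a'_{ij}=a_{ik}a_{kj}-a_{ij}\ge\frac12a_{ik}a_{kj}\ge2$. Therefore $a_{ki}a'_{ij}\ge2a_{kj}$ and $a'_{ji}a_{ik}\ge2a_{jk}$. So the new matrix is of the same kind, and both indices other than $k$ are ascending for it. By induction, the whole branch beginning with $k$ lies in $\T$. Now take
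\[B_1=\begin{pmatrix}0&2&-3\\-2&0&2\\5&-2&0\end{pmatrix},\qquad B_2=\begin{pmatrix}0&3&-4\\-4&0&3\\3&-4&0\end{pmatrix}.\]
The matrix $B_1$ is not TSSS, since $\mu_2(B_1)$ has $b_{13}=b_{31}=1$. Its admissible tree still contains the two full branches beginning with $1$ and $3$. All indices are ascending for $B_2$, so $B_2$ is TSSS.
\end{Example}

\subsection{Principal coefficients}
We recall some identities from \cite{FZ4} with their derivation, to make clear that they need no symmetry. Mutating $\binom{B}{I_n}$ along $\T$ gives matrices $\tilde B_t=\binom{B_t}{C_t}$. The columns $c_{j;t}$ of $C_t$ are the \textbf{$c$-vectors}. A mutation multiplies $\tilde B_t$ on both sides by invertible matrices, so $\tilde B_t$ has rank $n$ \cite[Lemma 3.2]{BFZ}.

Start with indeterminates $X=X_{t_0}=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_n)$. Given the cluster $X_t=(x_{i;t})_i$, define for \emph{every} $j$, admissible or not,
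\begin{equation}\label{exchange}
\hat y_{j;t}=Y^{c_{j;t}}X_t^{b_{j;t}},\qquad x'_{j;t}=x_{j;t}^{-1}\,Y^{[-c_{j;t}]_+}X_t^{[-b_{j;t}]_+}(1+\hat y_{j;t}).
\end{equation}
If an edge of $\T$ labeled $k$ joins $t$ to $t'$, then $X_{t'}$ is $X_t$ with $x_{k;t}$ replaced by $x'_{k;t}$. Substitution shows that $\hat Y_{t'}$ is obtained from $\hat Y_t=(\hat y_{j;t})_j$ by the birational map $u\mapsto u'$, where
\begin{equation}\label{ymut}
u'_k=u_k^{-1},\qquad u'_l=u_lu_k^{[b^t_{kl}]_+}(1+u_k)^{-b^t_{kl}}\quad(l\ne k).
\end{equation}
Thus $\hat y_{j;t}\in\Q(\hat Y)$, where $\hat Y=\hat Y_{t_0}$. We have $Y^q=\hat Y^qX^{-Bq}$, and $X$ is algebraically independent over $\Q(\hat Y)$. So \eqref{exchange} gives, by induction, unique expressions
\[x_{i;t}=X^{g_{i;t}}F_{i;t}(\hat Y),\qquad x'_{i;t}=X^{g'_{i;t}}F'_{i;t}(\hat Y),\]
with $F_{i;t},F'_{i;t}\in\Q(u_1,\dots,u_n)$. The \textbf{$g$-vectors} $g_{i;t}$ are the columns of $G_t$. Inserting these expressions in \eqref{exchange}, and dropping $t$ where convenient, we get
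\begin{gather}
G_tB_t=BC_t,\qquad \hat y_{j;t}=\hat Y^{c_j}\prod_iF_i(\hat Y)^{b^t_{ij}},\label{GB}\\
F_jF'_j=u^{[c_j]_+}\prod_iF_i^{[b^t_{ij}]_+}+u^{[-c_j]_+}\prod_iF_i^{[-b^t_{ij}]_+},\label{Frec}\\
g'_j=-g_j+\sum_i[-\epsilon b^t_{ij}]_+g_i-B[-\epsilon c_j]_+\qquad(\epsilon=\pm1).\label{grec}
\end{gather}

A superscript $A;s$ refers to the same construction for the pattern of $A\in\{\pm B,\pm B^\top\}$, with initial vertex $s$ and initial matrix $A_s$. We omit $A=B$ and $s=t_0$, and abbreviate $A=-B^\top$ to $\vee$.

The rule \eqref{ymut} does not depend on the initial vertex. By \eqref{GB}--\eqref{grec} for the initial vertex $s$, the elements $X_s^{g^s_{i;t}}F^s_{i;t}(\hat Y_s)$ therefore satisfy the exchange relation in \eqref{exchange} up to Laurent monomials in $Y$. Induction from $t=s$ gives the separation formula
\begin{equation}\label{sep}
x_{i;t}=Y^qX_s^{g^s_{i;t}}F^s_{i;t}(\hat Y_s)\qquad\text{for some }q\in\Z^n.
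\end{equation}

\subsection{Upper bounds}
Let $L_t=\Z[Y^{\pm1}][X_t^{\pm1}]$. Let $L_{j;t}$ be the Laurent ring obtained by replacing $x_{j;t}$ with $x'_{j;t}$.

\begin{Lemma}\label{laurent}
The ring $\U=L_t\cap L_{1;t}\cap\dots\cap L_{n;t}$ is independent of $t\in\T$ and contains all $x_{i;t}$ and $x'_{i;t}$. In particular, $F_{i;t}$ and $F'_{i;t}$ are Laurent polynomials.
\end{Lemma}
\begin{proof}
We use the rank two case of \cite[Theorem 1.5 and Proposition 1.8]{BFZ}. For a skew-symmetrizable seed of geometric type whose extended exchange matrix has full rank, it says that the intersection of the Laurent rings of the cluster and its neighbors is invariant under mutation. Frozen variables are inverted here.

Let an edge labeled $k$ join $t$ to $t'$, and let $j\ne k$. Freeze all variables except $x_{j;t}$ and $x_{k;t}$. Since $k$ is admissible, the remaining $2\times2$ matrix is sign-skew-symmetric, hence skew-symmetrizable. The two columns of $\tilde B_t$ are independent. Thus
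\[L_t\cap L_{k;t}\cap L_{j;t}=L_{t'}\cap L_{k;t'}\cap L_{j;t'},\]
and we intersect over $j$. By \eqref{exchange}, $x_{i;t}$ and $x'_{i;t}$ lie in $L_t$ and in every $L_{j;t}$. For the last claim, set $X=(1,\dots,1)$ in $L_{t_0}$.
\end{proof}

\begin{Lemma}\label{line}
Let $z=X_t^m\sum_pa_p\hat Y_t^p\in\U$, where the sum is finite and $a_0=1$. If $m_k<0$, then $a_p\ne0$ for some nonzero $p\in\Z e_k$.
\end{Lemma}
\begin{proof}
Grade $L_t$ by $\Z^{2n}$ modulo the exponent of $\hat y_{k;t}$. By \eqref{exchange}, $L_{k;t}$ is a graded subring of $L_t[(1+\hat y_{k;t})^{-1}]$, so it contains the homogeneous components of $z$. Suppose the conclusion fails. As $\tilde B_t$ has rank $n$, one of the components is then $X_t^m$. This is a unit of $L_{k;t}$ times $(1+\hat y_{k;t})^{m_k}$. But $1+\hat y_{k;t}$ is not a unit of $L_{k;t}$, a contradiction.
\end{proof}

\subsection{Newton polytopes}
For a nonzero Laurent polynomial $F(u)$, let $N(F)$ be the convex hull of $\supp F$, and let $h_F(\theta)=\max_{p\in\supp F}\langle p,\theta\rangle$ be its support function. The maximal cones of the outer normal fan of a polytope are the maximal domains of linearity of its support function. The support function of a Minkowski sum is linear on a convex set exactly when those of all summands are.

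We have $h_{FF'}=h_F+h_{F'}$. So $\deg_\theta(F/F')=h_F(\theta)-h_{F'}(\theta)$ defines a degree on $\Q(u)$. The degree of a sum of terms with distinct degrees is the largest of them.

\section{$F$-polynomials under a single mutation}

\begin{Definition}
Consider a path in $\T$, and take its first vertex as the initial vertex. The path is \textbf{coherent} if at each step $t\to t'$, with label $j$, the vectors $c_{j;t}$ and $c^\vee_{j;t}$ are sign-coherent of the same sign.
\end{Definition}

The condition is symmetric in $B$ and $-B^\top$. It asks nothing of the $c$-vectors at the last vertex, and this is what lets the induction advance.

\begin{Lemma}\label{axis}
Suppose that the path from $t_0$ to $t$ is coherent, and write $G_t=(g_{ki})$.

(i) $G_t^\top C^\vee_t=(G^\vee_t)^\top C_t=I_n$.

(ii) Each $F_{i;t}$ is a polynomial with constant term $1$.

(iii) For each $k$, the $k$-th rows of $G_t$ and $G^\vee_t$ are sign-coherent of the same sign.

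(iv) Setting $u_l=0$ for all $l\ne k$ turns $F_{i;t}$ into $(1+u_k)^{[-g_{ki}]_+}$.
\end{Lemma}
\begin{proof}
We argue along the path, for $B$ and $-B^\top$ together. Everything is clear at $t_0$. Assume the statements at $t$. Let $t\to t'$ be the next step, with label $j$, and let $\epsilon$ be the common sign of $c_j=c_{j;t}$ and $c^\vee_j$.

Let $E$ be the identity matrix with its $j$-th column replaced by $-e_j+[-\epsilon b_{j;t}]_+$. By \eqref{grec}, $G_{t'}=G_tE$. By matrix mutation, $C^\vee_{t'}=C^\vee_tE^\top$. Since $E^2=I_n$, (i) follows. Next, \eqref{Frec} reads
\begin{equation}\label{Fsign}
F_jF'_j=\prod_iF_i^{[-\epsilon b^t_{ij}]_+}+u^{\epsilon c_j}\prod_iF_i^{[\epsilon b^t_{ij}]_+}.
\end{equation}
So $F'_j$ is a power series with constant term $1$. It is also a Laurent polynomial, which proves (ii).

Fix $k$, and denote the specialization in (iv) by a bar. The only entry of the $k$-th row that changes is
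\[g'_{kj}=-g_{kj}+\sum_i[-\epsilon b^t_{ij}]_+g_{ki}.\]

\emph{Suppose that $c_j\ne\pm e_k$.} By (i), $c_j$ is primitive, so it is not a multiple of $e_k$. The last term of \eqref{Fsign} therefore specializes to zero.
\begin{itemize}
\item If the $k$-th row of $G_t$ is nonnegative, then all $\bar F_i$ equal $1$, and so $\bar F'_j=1$. Lemma \ref{line}, applied to $x'_{j;t}$ in the initial cluster, gives $g'_{kj}\ge0$.
\item If the row is nonpositive, then $\bar F_i=(1+u_k)^{-g_{ki}}$ for all $i$, and so $\bar F'_j=(1+u_k)^{-g'_{kj}}$. This is a polynomial, so $g'_{kj}\le0$.
\end{itemize}
In both cases (iv) holds at $t'$. The row is nonzero by (i), and it keeps its sign. In particular the $k$-th row of $G_t$ is not $\pm e_j^\top$, because such a row would change sign. By (i), this means that $c^\vee_j\ne\pm e_k$. So the same argument applies to $-B^\top$, and (iii) holds at $t'$.

\emph{Suppose that $c_j=\pm e_k$.} The previous case, with $B$ and $-B^\top$ exchanged, shows that $c^\vee_j=\pm e_k$. Hence $c_j=c_j^\vee=\epsilon e_k$. By (i), the $k$-th rows of $G_t$ and $G^\vee_t$ both equal $\epsilon e_j^\top$, and both become $-\epsilon e_j^\top$. This gives (iii). Moreover $\bar F_i=1$ for $i\ne j$, and $\bar F_j=(1+u_k)^{[-\epsilon]_+}$. By \eqref{Fsign}, $\bar F_j\bar F'_j=1+u_k$. So $\bar F'_j=(1+u_k)^{[\epsilon]_+}$, which is (iv).
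\end{proof}

For a matrix $A$ with zero diagonal, define a bijection $\eta^A_k$ of $\R^n$ by
\[\eta^A_k(g)_k=-g_k,\qquad \eta^A_k(g)_l=g_l+[a_{lk}]_+[g_k]_+-[-a_{lk}]_+[-g_k]_+\quad(l\ne k).\]
The next lemma gives the formulas predicted in \cite[Conjectures 6.10 and 7.12]{FZ4}.

\begin{Lemma}\label{initial}
Let an edge of $\T$ labeled $k$ join $s$ to $s'$. Suppose that the paths from $s$ to $t$ and from $s'$ to $t$ are coherent. Put $g=g^s_{i;t}$, and define $u'$ by \eqref{ymut} for $B_s$. Then
\begin{equation}\label{initialmut}
g^{s'}_{i;t}=\eta^{B_s}_k(g),\qquad F^s_{i;t}(u)=u_k^{[g_k]_+}(1+u_k)^{-g_k}F^{s'}_{i;t}(u').
\end{equation}
\end{Lemma}
\begin{proof}
We may take $s=t_0$. Write $F=F_{i;t}$, $\tilde F=F^{s'}_{i;t}$ and $\tilde g=g^{s'}_{i;t}$. Let $E$ be the identity matrix with its $k$-th column replaced by $-e_k+[-b_{k;t_0}]_+$. Then $X_{s'}^{\tilde g}=X^{E\tilde g}(1+\hat y_k)^{\tilde g_k}$. So \eqref{sep} gives, for some $q\in\Z^n$,
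\[g=E\tilde g-Bq,\qquad F(u)=u^q(1+u_k)^{\tilde g_k}\tilde F(u').\]
By Lemma \ref{axis}, both $F(u)$ and $\tilde F(u')$ are polynomials in $(u_l)_{l\ne k}$ over $\Q(u_k)$ with nonzero constant term. Hence $q=q_ke_k$. Since $b_{kk}=0$, it follows that $\tilde g_k=-g_k$. Comparing the constant terms by Lemma \ref{axis} (iv), we find
\[(1+u_k)^{[-g_k]_+}=u_k^{q_k}(1+u_k)^{-g_k}(1+u_k^{-1})^{[g_k]_+}.\]
Thus $q_k=[g_k]_+$, and $\tilde g=E(g+[g_k]_+b_{k;t_0})=\eta^B_k(g)$.
\end{proof}

\begin{Theorem}\label{coherence}
For all $s,t\in\T$, corresponding columns of $C^s_t$ and $C^{\vee;s}_t$ are sign-coherent of the same sign, and
\begin{equation}\label{transpose}
(G^{B;s}_t)^\top=C^{B^\top;t}_s.
\end{equation}
\end{Theorem}
\begin{proof}
We use induction on the distance $r$ between $s$ and $t$, for all matrices $B$ at once. The case $r=0$ is clear. For $r>0$, the inductive hypothesis says that every path of length at most $r$ is coherent.

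Let $s=s_0,\dots,s_r=t$ be a path. Lemma \ref{initial} applies to each pair $s_a,s_{a+1}$, in either order. So, as the initial vertex moves from $s_{a+1}$ to $s_a$ along an edge labeled $k$, each column of the $G$-matrix of $t$ is transformed by $\eta_k^{B_{s_{a+1}}}$. This is also the rule by which $\mu_k$ transforms a row placed below $B_{s_{a+1}}^\top$. Both sides of \eqref{transpose} equal $I_n$ at $s_r$, so they agree at $s_0$.

Apply \eqref{transpose} to $B$ and to $-B^\top$. It identifies the columns of $C^{B^\top;t}_s$ and $C^{-B;t}_s$ with the rows of $G^s_t$ and $G^{\vee;s}_t$. By Lemma \ref{axis} (iii), these are sign-coherent with matching signs. This is the first claim for the matrix $B^\top$ and the reversed path. Both are arbitrary, so the induction is complete.
\end{proof}

Thus every path in $\T$ is coherent, and Lemmas \ref{axis} and \ref{initial} hold unconditionally. This proves Theorem \ref{A}. By \eqref{Fsign}, $F'_{j;t}$ is a polynomial with constant term $1$ even if $j$ is not admissible at $t$.

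\section{Duality of $G$-matrices and $C$-matrices}

\begin{proof}[Proof of Theorem \ref{B} (i) and (ii)]
Part (i) is \eqref{transpose}, and $(G^{B;s}_t)^\top C^{-B^\top;s}_t=I_n$ is Lemma \ref{axis} (i). By \eqref{transpose}, $C^{-B^\top;s}_t=(G^{-B;t}_s)^\top$. So $G^{B;s}_t$ and $G^{-B;t}_s$ are inverse to each other. Applying this to $B^\top$ and transposing gives the identity for $C$-matrices.
\end{proof}

For part (iii) it remains to show that the zero entries agree. We first locate the supports of the $F$-polynomials. Support functions of $F$-polynomials are used in a similar way in \cite{F,C1}.

For $\theta\in\R^n$, put $\theta^{t_0}=\theta$, and put $\theta^{t'}=\eta_k^{-B_t^\top}(\theta^t)$ along an edge labeled $k$. Write $h_{i;t}$ and $h'_{i;t}$ for the support functions of $F_{i;t}$ and $F'_{i;t}$.

Suppose that the entries of $\theta$ are linearly independent over $\Q$. Then so are those of each $\theta^t$, and \eqref{ymut} shows that $\theta^t_j$ is the degree $\deg_\theta$ of $\hat y_{j;t}$ as a function of $\hat Y$. Taking degrees in \eqref{GB} and \eqref{exchange} gives
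\begin{align}
\theta^t_j&=\langle c_{j;t},\theta\rangle+\sum_ib^t_{ij}h_{i;t}(\theta),\label{tropy}\\
h_{j;t}(\theta)+h'_{j;t}(\theta)&=\langle[-c_{j;t}]_+,\theta\rangle+\sum_i[-b^t_{ij}]_+h_{i;t}(\theta)+[\theta^t_j]_+.\label{tropx}
\end{align}
Let $t_0,\dots,t_r=s$ be a path with labels $k_0,\dots,k_{r-1}$, and let $\gamma_a$ be the $k_a$-th entry of $g^{t_a}_{i;s}$. Taking degrees in \eqref{initialmut} at each step, and using $F^s_{i;s}=1$, gives
\begin{equation}\label{support}
h_{i;s}(\theta)=\sum_{a=0}^{r-1}\Big([-\gamma_a]_+[\theta^{t_a}_{k_a}]_+-[\gamma_a]_+[-\theta^{t_a}_{k_a}]_+\Big).
\end{equation}
By continuity, the three formulas hold for all $\theta$. For $\epsilon=\pm1$, define
\begin{equation}\label{sigma}
\sigma^\epsilon_t=\epsilon\cone(G^{-\epsilon B^\top}_t)=\{\theta\mid \epsilon(C^{\epsilon B}_t)^\top\theta\ge0\}.
\end{equation}

\begin{Lemma}\label{linear}
Let $s,t\in\T$.

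(i) $\sigma^\epsilon_t=\{\theta\mid\epsilon\theta^t\ge0\}$.

(ii) The functions $h_{i;s}$ and $h'_{i;s}$ are linear on $\sigma^\epsilon_t$.

(iii) The support of $F_{i;t}$ lies in the monoid $P^-_t$, where $P^\pm_t=\N^n\cap(\pm C_t\N^n)$.
\end{Lemma}
\begin{proof}
The map $\eta^A_k$ is linear on each of the half-spaces $\pm g_k\ge0$, and $\eta^A_k(-g)=-\eta_k^{-A}(g)$. So Lemma \ref{initial} and row sign-coherence give, for $\alpha\ge0$,
\[\theta=\epsilon G^{-\epsilon B^\top}_t\alpha\quad\Longrightarrow\quad\theta^s=\epsilon G^{-\epsilon B^\top;s}_t\alpha.\]
Since $\theta\mapsto\theta^t$ is bijective, the case $s=t$ proves (i). In general, each $\theta^s_k$ is linear on $\sigma^\epsilon_t$ and does not change sign there. Hence (ii) follows from \eqref{support} and \eqref{tropx}.

Now let $s=t$ and $\theta\in\sigma^+_t$. By Lemma \ref{axis} (iii), $\gamma_a\theta^{t_a}_{k_a}\ge0$, so every term of \eqref{support} vanishes. Thus $(G^\vee_t)^\top p\le0$ for $p\in\supp F_{i;t}$. As $(G^\vee_t)^\top=C_t^{-1}$, this is (iii).
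\end{proof}

We now use the familiar description of mutations by automorphisms, as in \cite{GHKK}. Let $R=\Q[X^{\pm1}][[Y]]$. For a submonoid $P\subseteq\N^n$, let $\GG(P)$ be the set of continuous $\Q[[Y]]$-algebra endomorphisms of $R$ that multiply each $X^m$ by a series in $\hat Y$ with constant term $1$ and support in $P$. It is a group: the inverse of $\pp$ is the convergent series $\sum_{a\ge0}(\mathrm{id}-\pp)^a$.

The $g_{i;t}$ form a basis of $\Z^n$. By Lemma \ref{linear} (iii), there is therefore an element
\[\pp_t\in\GG(P^-_t)\qquad\text{with}\qquad\pp_t(X^{g_{i;t}})=x_{i;t}.\]
By \eqref{GB}, $\pp_t(\hat Y^{c_{j;t}})=\hat y_{j;t}$. Each edge of $\T$, with label $j$, has one endpoint $t$ at which $c_{j;t}\ge0$. If $t'$ is the other endpoint, then
\begin{equation}\label{wallcross}
\pp_{t'}=\pp_t\circ\ee_{j;t},\qquad\text{where}\quad\ee_{j;t}(X^m)=X^m(1+\hat Y^{c_{j;t}})^{-\langle c^\vee_{j;t},m\rangle}.
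\end{equation}
Indeed, both sides send $X^{g_{i;t'}}$ to $x_{i;t'}$, by \eqref{exchange} and Lemma \ref{axis} (i).

\begin{Lemma}\label{line2}
Let $z\in\U\cap R$, and suppose that $\pp_t^{-1}(z)=X^m\sum_pa_p\hat Y^p$ with $a_0=1$. If $\langle c^\vee_{j;t},m\rangle<0$, then $a_p\ne0$ for some nonzero $p\in\Z c_{j;t}$.
\end{Lemma}
\begin{proof}
Extend $\pp_t$ to $R[Y^{-1}]$. Its inverse sends $X_t^vY^q$ to $X^{G_tv}Y^q$. So the expansion of $z$ in $L_t$ is $X_t^{G_t^{-1}m}\sum_pa_p\hat Y_t^{C_t^{-1}p}$. The $j$-th entry of $G_t^{-1}m$ is $\langle c^\vee_{j;t},m\rangle$, and Lemma \ref{line} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (iii)]
By \eqref{transpose}, it suffices to treat $C$-matrices, and we may take $s=t_0$. Let $c=c_{j;t}$ and $c^\vee=c^\vee_{j;t}$. They are sign-coherent of the same sign. We must show that $c_l=0$ if and only if $c^\vee_l=0$. By the symmetry between $B$ and $-B^\top$, one implication suffices for each sign.

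\emph{Positive vectors.} Let $c\ge0$ and $c_l>0$. Let $\bar x$ be the part of $x'_{j;t}\in L_{t_0}$ of degree zero in $y_l$. For $k\ne l$, the element $x'_{k;t_0}$ does not involve $y_l$. So the degree in $y_l$ also grades $L_{k;t_0}$, and $\bar x\in L_{k;t_0}$. Choose $d>0$ so large that $z=x_l^d\bar x$ is a polynomial in $x_l$. Then $z\in L_{l;t_0}$ too, and hence $z\in\U$.

The last term of \eqref{Fsign} vanishes at $u_l=0$. So $F'_{j;t}|_{u_l=0}$ is a product of integer powers of series supported in $P_t^-$, and is itself supported there. Therefore $\pp_t^{-1}(z)$ equals $X^m$ times a series with constant term $1$ and support in $P^-_t$, where $m=g'_{j;t}+de_l$. Since $c\ge0$, we have $P^-_t\cap\Z c=\{0\}$. Lemma \ref{line2} now gives
\[0\le\langle c^\vee,m\rangle=-1+dc^\vee_l,\]
so $c^\vee_l>0$.

\emph{Negative vectors.} By the positive case, every automorphism $\ee$ in \eqref{wallcross} fixes $x_l$ modulo $y_l$. Indeed, either its $c$-vector has positive $l$-th entry and $\ee$ is the identity modulo $y_l$, or its exponent for $m=e_l$ is zero. Hence $\pp_t^{-1}(x_l)\equiv x_l$ modulo $y_l$. Now let $c^\vee\le0$ and $c^\vee_l<0$. By Lemma \ref{line2} for $z=x_l$, a nonzero multiple of $c$ lies in the support of $\pp_t^{-1}(x_l)/x_l$. Its $l$-th entry must be positive, so $c_l\ne0$.
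\end{proof}

\begin{Remark}\label{sharp}
Mutate $\binom{\epsilon B}{I_n}$ and $\binom{-\epsilon B^\top}{I_n}$ once, at an arbitrary index $k$. For $l\ne k$, the $(k,l)$ entries of the two $C$-matrices are $[\epsilon b_{kl}]_+$ and $[-\epsilon b_{lk}]_+$. Their signs agree for all $l$ and both $\epsilon$ only if $k$ is admissible. So $\T$ is the largest subtree containing $t_0$ on which Theorem \ref{B} (iii) holds for both $B$ and $-B$.
\end{Remark}

\section{Polytope realization of $G$-matrices and $C$-matrices}

Recall that $N_t=N\big(\prod_iF_{i;t}F'_{i;t}\big)$. This is the polytope $\mu(N)$ of \cite[Section 7]{P}, with the names of the two seeds exchanged. For realizations of the whole $g$-fan in finite type, see \cite{PPPP}.

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{linear} (ii), the support function of $N_S$ is linear on $\sigma^\epsilon_t$. So $\sigma^\epsilon_t$ lies in the normal cone $\tau$ of a vertex. Since $t\in S$, all $h_{i;t}$ and $h'_{i;t}$ are linear on $\tau$. By \eqref{tropy} and \eqref{tropx}, both $\theta^t_j$ and $[\theta^t_j]_+$ are then linear on $\tau$. Hence $\theta^t_j$ does not change sign on $\tau$, and Lemma \ref{linear} (i) gives $\tau=\sigma^\epsilon_t$.

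This cone is simplicial, so $N_S$ has dimension $n$ and the vertex is simple. The two descriptions in \eqref{sigma} give its facet normals and its edge directions. These vectors are primitive because the matrices are unimodular.
\end{proof}

Taking $|S|=2$, we see that the cones $\sigma^\pm_t$ and their faces form a fan. The same applies to $-B^\top$. In particular, the cones $\cone(G_t)$, $t\in\T$, and their faces form a fan, the \textbf{$g$-fan} of $B$. Every finite part of it is a subfan of the normal fan of a polytope.

\begin{Proposition}\label{fans}
For $s,t\in\T$, the conditions $x_{i;t}=x_{j;s}$, $g_{i;t}=g_{j;s}$ and $g^\vee_{i;t}=g^\vee_{j;s}$ are equivalent. Hence $g_{i;t}\mapsto g^\vee_{i;t}$ induces a combinatorial isomorphism between the $g$-fans of $B$ and $-B^\top$.
\end{Proposition}
\begin{proof}
The maps $\eta$ are bijective. So $g_{i;t}=g_{j;s}$ is equivalent to $g^s_{i;t}=e_j$, and also to $g^t_{j;s}=e_i$. Since $g$-vectors are primitive, Theorem \ref{B} (iii) shows that the last two conditions of the proposition are equivalent. Clearly the first implies them.

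Conversely, assume $g_{i;t}=g_{j;s}$. By \eqref{sep},
\[x_{i;t}=Y^qx_{j;s}F^s_{i;t}(\hat Y_s),\qquad x_{j;s}=Y^{q'}x_{i;t}F^t_{j;s}(\hat Y_t).\]
Multiply these, cancel, set $X=(1,\dots,1)$ and take degrees. We find that $h_{F^s_{i;t}}(\theta^s)+h_{F^t_{j;s}}(\theta^t)$ is linear in $\theta$. Both terms are nonnegative by Theorem \ref{A}, so both vanish identically. Thus $F^s_{i;t}=1$ and $x_{i;t}=Y^qx_{j;s}$. Finally $q=0$, because $F_{i;t}$ and $F_{j;s}$ are polynomials with constant term $1$.
\end{proof}

This isomorphism does not extend to the polytopes.

\begin{Proposition}\label{counter}
Let
\[B=\begin{pmatrix}0&0&-1&1\\0&0&-1&1\\1&1&0&-2\\-1&-2&3&0\end{pmatrix},\]
and let $t_0,t_1,t_2,t_3,t_4=t$ be the path with labels $1,2,3,4$. Then $B$ is TSSS, and $N_t$ has $37$ vertices for $B$ and $36$ vertices for $-B^\top$. In particular, \cite[Theorem 7.3 (iv)]{P} does not hold.
\end{Proposition}
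\begin{proof}
The matrix
\[B_{t_2}=\begin{pmatrix}0&0&1&-1\\0&0&1&-1\\-1&-1&0&0\\1&2&0&0\end{pmatrix}\]
is acyclic and sign-skew-symmetric, so $B$ is TSSS by \cite{HL}. Use $\xi=\theta^{t_2}$ as coordinates on $\R^4$. For $i=1,2$, the last two mutations give
\[\theta^t_i=\xi_i+\ell_i,\qquad \ell_i=[\xi_3]_+-q_i[-\xi_4]_+,\]
where $(q_1,q_2)=(1,2)$ for $B$ and $(q_1,q_2)=(1,1)$ for $-B^\top$.

The mutations at $3$ and $4$ commute at $t_2$, so $F'_{3;t}=F'_{4;t}=1$. The other six polynomials defining $N_t$ are produced by the four steps of the path and the exchanges at $1$ and $2$ in the seed $t$. Every $F$-polynomial in these six relations is one of the six, or is $1$. The functions inside the last bracket of \eqref{tropx} for these relations are
\[-\xi_1,\quad-\xi_2,\quad\xi_3,\quad\xi_4,\quad\theta^t_1,\quad\theta^t_2.\]
Fixing their signs determines the six support functions as linear forms, successively, by \eqref{tropy} and \eqref{tropx}. Conversely, as in the proof of Theorem \ref{C}, each of these functions is a nonzero linear form of constant sign on the interior of a maximal normal cone. So the vertices of $N_t$ correspond to the vectors in $\{\pm\}^6$ that occur as their signs.

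For $i=1,2$, the pair $(\xi_i,\theta^t_i)$ can always have the signs $(+,+)$ and $(-,-)$. It can have $(-,+)$ exactly when $\ell_i>0$, and $(+,-)$ exactly when $\ell_i<0$. The quadrants $(+,+)$, $(-,-)$ and $(-,+)$ of $(\xi_3,\xi_4)$ thus contribute $9$, $9$ and $4$ sign vectors.

In the quadrant $(+,-)$ we have $\ell_i=\xi_3+q_i\xi_4$. The cases $\ell_1,\ell_2>0$ and $\ell_1,\ell_2<0$ contribute $9+9-4=14$ vectors. For $-B^\top$ we have $\ell_1=\ell_2$, and the total is $36$. For $B$, the case $\ell_1>0>\ell_2$ also occurs and contributes exactly one more.
\end{proof}

\section{Wall-chamber structures}

\subsection{The direct analogue}
The definition of a scattering diagram makes sense without a skew-symmetrizer; see \cite{AG}. A \textbf{wall} is a pair $(\mathfrak d,1+\lambda\hat Y^p)$. Here $\lambda\in\Q$, the \textbf{exponent} $p$ lies in $\N^n\setminus\{0\}$, and $\mathfrak d\subset\R^n$ is a rational polyhedral cone of codimension one whose span contains $Bp$. The wall is \textbf{incoming} if $Bp\in\mathfrak d$. General wall functions factor into such binomials.

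A diagram has finitely many walls of each exponent. Crossing a wall acts on $R$ by $X^m\mapsto X^m(1+\lambda\hat Y^p)^{\langle\nu,m\rangle}$, where $\nu$ is the primitive normal pointing against the direction of travel. The diagram is \textbf{consistent} if the composition along every general loop is the identity, later crossings being written on the left.

For skew-symmetrizable $B$, the diagram of \cite{GHKK} is the consistent one with incoming walls $(e_i^\perp,1+\hat y_i)$, and it has the cones $\cone(G_t)$ as chambers. The following result strengthens Theorem \ref{D} (i).

\begin{Theorem}\label{nogo}
Let $B$ be the TSSS matrix $B_2$ of Example \ref{ex:rank3}. Consider a consistent diagram whose incoming walls are the three walls $(e_i^\perp,1+\hat y_i)$, and possibly others with $\lambda\ge0$ and $p_1+p_2+p_3\ge2$. Then the wall-crossing at a general point of the cone spanned by $(0,7,3)^\top$ and $(1,1,1)^\top$ is nontrivial.
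\end{Theorem}
\begin{proof}
Work modulo $(y_1^2,y_2^2,y_3^2)$. Only exponents in $\{0,1\}^3$ matter, and two crossings commute unless their exponents have disjoint supports. Let $w_p(v)$ be the sum of the coefficients $\lambda$ of the walls of exponent $p$ containing $v$. If $v\notin\R Bp$, all these walls lie in the plane spanned by $v$ and $Bp$. Then $a\mapsto w_p(v-aBp)$ is a step function, and only incoming walls contribute for $a\ll0$. We ignore its values at the finitely many break points.

We compute its jump at a point $\rho$ from a small loop around $\R_{>0}\rho$. Define derivations by $\partial_p(X^m)=\det(\rho,Bp,m)\hat Y^pX^m$. They satisfy
\[[\partial_{p'},\partial_{p''}]=\det(\rho,Bp',Bp'')\,\partial_{p'+p''}.\]
Orient the loop by the form $\det(\rho,\cdot,\cdot)$. If $Bp\notin\R\rho$, it meets the walls of exponent $p$ at points $\rho\mp\delta Bp$ with $\delta>0$ small. They act by $\exp(\pm\kappa_pw_p(\rho\mp\delta Bp)\partial_p)$, where $\kappa_p>0$ makes the normal primitive.

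If no two exponents of walls through $\rho$ add up to $p$, there is no jump. In particular, the non-incoming walls of exponent $e_i$ cancel at general points, and we discard them. Suppose next that exactly one pair $p',p''$ of such exponents adds up to $p$, that $Bp',Bp''\notin\R\rho$, and that the weights $w_{p'},w_{p''}$ have no jump at $\rho$. These walls contribute a commutator, and consistency gives, as in \cite[Lemma 1.9]{GPS},
\begin{equation}\label{jump}
\kappa_p\big(w_p(\rho-\delta Bp)-w_p(\rho+\delta Bp)\big)=\kappa_{p'}\kappa_{p''}\,w_{p'}w_{p''}\,|\det(\rho,Bp',Bp'')|.
\end{equation}

Let $p=e_i+e_j$. A jump occurs only on the axis $e_i^\perp\cap e_j^\perp$, and it is positive by \eqref{jump}. So $w_p\ge0$. We have $B(e_1+e_2)=(3,-4,-1)^\top$. Hence $w_{e_1+e_2}$ is positive on both sides of the point
\[v=-e_3-B(e_1+e_2)=(-3,4,0)^\top.\]

Now let $p=(1,1,1)^\top$, so that $-Bp=p$. The line $v+\R p$ meets the coordinate planes at
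\[(-7,0,-4)^\top,\qquad v,\qquad(0,7,3)^\top,\]
and $w_p$ can jump only there. Each of these points lies in exactly one plane $e_k^\perp$. It is not parallel to $Be_k$, by inspection, nor to $B(p-e_k)$, which has no zero entry. So \eqref{jump} applies with $p'=e_k$, and all three jumps are nonnegative. The jump at $v$ is positive, since $|\det(v,Be_3,B(e_1+e_2))|=7$. Thus $w_p(v+ap)>0$ for general $a>0$. The points with $a>3$ span the interior of the stated cone.
\end{proof}

\subsection{Graded diagrams}
Theorem \ref{C} suggests another placement of the walls: a term $\hat Y^p$ should be carried by the hyperplane $p^\perp$. We recall the relevant construction from \cite[Section 2]{KS} and \cite[Section 3]{Br}.

The group $\GG(\N^n)$ is pro-unipotent, with Lie algebra graded by $\N^n\setminus\{0\}$. For $\theta\in\R^n$, each of its elements has a unique factorization
\[\qq=\qq^\theta_-\,\qq^\theta_0\,\qq^\theta_+\]
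whose factors involve only nonzero exponents $p$ with $\langle p,\theta\rangle<0$, $=0$ and $>0$ respectively. The assignment $\theta\mapsto\qq^\theta_0$ defines a consistent scattering diagram $\mathfrak D(\qq)$. Its walls lie in hyperplanes $p^\perp$ with $p\in\N^n\setminus\{0\}$, and there are finitely many modulo each power of $(y_1,\dots,y_n)$. We call it a \textbf{graded diagram}. For skew-symmetrizable $B$, the diagram of \cite{GHKK} has this form after a diagonal rescaling of $\R^n$.

\begin{Definition}
A \textbf{compatible family} of degree $m$ consists of vectors $m^t\in\Z^n$ and series $\Phi^t\in\Q[[u]]$ with constant term $1$, for $t\in\T$, with $m^{t_0}=m$. For each edge labeled $k$ from $t$ to $t'$, we require that $\Phi^t\in\Q[u_k][[u_l:l\ne k]]$ and that
\[m^{t'}=\eta^{B_t}_k(m^t),\qquad\Phi^t(u)=u_k^{[m^t_k]_+}(1+u_k)^{-m^t_k}\Phi^{t'}(u').\]
\end{Definition}

\begin{Theorem}\label{graded}
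Suppose that there are compatible families of degrees $-e_1,\dots,-e_n$. Then there is $\qq\in\GG(\N^n)$ with the following properties.

(i) If $t\in\T$ and $\theta$ is interior to $\sigma^+_t=\cone(G^\vee_t)$, then $\qq^\theta_-=\pp_t$ and $\qq^\theta_0=\mathrm{id}$.

(ii) Let an edge labeled $j$ join $t$ to $t'$, with $c_{j;t}\ge0$. Then $\qq^\theta_0=\ee_{j;t}$ on the relative interior of the common facet of $\sigma^+_t$ and $\sigma^+_{t'}$.
\end{Theorem}
\begin{proof}
Take a compatible family of degree $m\le0$, and put $\Psi_t=\Phi^t(\hat Y^{c_{1;t}},\dots,\hat Y^{c_{n;t}})$. We claim that for all $t\in\T$,
\begin{equation}\label{family}
m^t=G_t^{-1}m,\qquad\supp\Psi_t\subseteq\N^n,\qquad\pp_t(X^m\Psi_t)=X^m\Psi_{t_0}.
\end{equation}
This is clear at $t_0$. Consider an edge as in (ii), and put $c=c_{j;t}$ and $c^\vee=c^\vee_{j;t}$. We show that \eqref{family} holds at $t$ if and only if it holds at $t'$.

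The $j$-th entry of $G_t^{-1}m$ is $\langle c^\vee,m\rangle\le0$. On that half-space, $\eta_j^{B_t}$ is the matrix $E$ with $G_{t'}=G_tE$. This settles the first equality.

By \eqref{GB}, $\langle c^\vee,Bc_{l;t}\rangle=b^t_{jl}$. So the substitution $u_l=\hat Y^{c_{l;t}}$ turns $u'_l$ into $\ee_{j;t}(\hat Y^{c_{l;t'}})$. Compatibility therefore says that
\[X^m\Psi_t=\ee_{j;t}(X^m\Psi_{t'})\]
holds separately on each coset of $\Z c$ in the lattice of exponents. On one coset, $\Psi_t$ and $\Psi_{t'}$ are Laurent polynomials that differ by an integer power of $1+\hat Y^c$. So they have the same lowest term. As $c\ge0$, one is supported in $\N^n$ exactly when the other is. The last equality in \eqref{family} now follows from \eqref{wallcross}, and the claim is proved.

Define $\qq$ by $\qq(X^m)=X^m\Psi_{t_0}$ for $m=-e_1,\dots,-e_n$, using the given families. By \eqref{family},
\[\qq=\pp_t\mathfrak h_t\qquad\text{with}\quad\pp_t\in\GG(P^-_t),\quad\mathfrak h_t\in\GG(P^+_t).\]
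A point interior to $\sigma^+_t$ is negative on $P^-_t\setminus\{0\}$ and positive on $P^+_t\setminus\{0\}$. This proves (i).

In (ii), $\theta$ vanishes on $c$ and is positive on $c_{l;t}$ and $c_{l;t'}$ for $l\ne j$. Neither $P^-_t$ nor $P^+_{t'}$ contains a nonzero multiple of $c$. So $\qq=\pp_t\,\ee_{j;t}\,\mathfrak h_{t'}$ is the factorization at $\theta$.
\end{proof}

An \textbf{admissible reddening sequence} is a path in $\T$ from $t_0$ to a vertex $t^*$ with $C_{t^*}\le0$. Every acyclic sign-skew-symmetric matrix has one: mutate each index once, always choosing one whose row is nonpositive.

\begin{proof}[Proof of Theorem \ref{D} (ii)]
By Theorem \ref{B}, $G_{t^*}^{-1}=(C^\vee_{t^*})^\top\le0$. So $\cone(G_{t^*})$ contains the negative orthant. By row sign-coherence it is contained in an orthant. Hence the columns of $G_{t^*}$ are $-e_1,\dots,-e_n$ in some order. By Lemma \ref{initial}, the families $(g^t_{i;t^*},F^t_{i;t^*})_{t\in\T}$ are compatible, and Theorem \ref{graded} applies.
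\end{proof}

\begin{Remark}\label{conditional}
For a TSSS matrix, the polytope functions of \cite{LP} are stated to form compatible families of every degree; see \cite[Theorem 3.1 (i)]{P}. Granting that statement for the degrees $-e_i$, Theorem \ref{graded} gives a wall-chamber structure for every TSSS matrix. We have not verified it, and we have no independent construction of these families in general.
\end{Remark}

\end{document}
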